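\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}

\begin{document}

\title[Parametrized Silver forcing]{Parametrized Silver forcing: properness or collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V(\cH)$ be Silver forcing with the set of splitting levels taken from a family $\cH$. Suppose that $\cH$ is coanalytic and either is invariant under changes of density zero or is a coideal. We prove that $\V(\cH)$ is proper if and only if $\cH$ is locally $G_\delta$, and that it is the L\'evy collapse of $2^\omega$ to $\omega$ wherever $\cH$ has no $G_\delta$ restriction. For an arbitrary analytic or coanalytic family we show that $\V(\cH)$ is proper unless some condition collapses $2^\omega$ to $\omega$. A ZFC example shows that definability is needed.
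\end{abstract}

\maketitle

\section{Introduction}

A Silver tree splits everywhere on an infinite set of levels and nowhere else. Every notion of largeness for subsets of $\omega$ therefore gives a variant of Silver forcing, in which the set of splitting levels has to be large. Notions of largeness that look alike can give very different forcings, and one would like to read the behaviour of the forcing off the family of large sets.

Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMS} introduced four variants based on asymptotic density. They proved that positive lower density gives a forcing that collapses $2^\omega$ to $\omega$, whereas upper density $\geq\varepsilon$ gives a proper $\omega^\omega$-bounding forcing. Liu \cite{Liu} showed that the other two variants, lower density $\geq\varepsilon$ and positive upper density, also collapse the continuum. The study of filters as parameters goes back to Grigorieff \cite{Gr}; see also \cite{Re87} and \cite{Ha}. Repick\'y \cite{Re88} proved that the forcing given by a filter is either the collapse or an iteration of a $\sigma$-closed and a c.c.c.\ forcing. On the side of coideals, Hru\v s\'ak and Verner \cite{HV} showed that if $\mathcal I$ is an analytic ideal and $\cP(\omega)/\mathcal I$ adds no reals, then the generic ultrafilter is forced to be a P-point exactly when $\mathcal I$ is locally $F_\sigma$.

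Sections 2 and 3 contain one fusion argument and two coding arguments. In Section 4 we show that these suffice to classify all coideals and all \emph{diffuse} families, a class that includes every family invariant under changes of density zero. Our main result says that for a coanalytic family of either kind the forcing is proper if and only if the family is locally $G_\delta$, and that it is the L\'evy collapse wherever the family has no $G_\delta$ restriction (see Theorem \ref{main}). Without definability we characterize preservation of $\omega_1$ (see Theorem \ref{general}). In particular \emph{every} meager diffuse family and \emph{every} diffuse coideal gives the collapse. The three collapse theorems for density quoted above are special cases, as are their analogues for logarithmic and Banach density (see Corollary \ref{densities}).

In Section 5 we drop the structural assumptions. For every analytic or coanalytic family the forcing is proper unless some condition collapses the continuum (see Theorem \ref{dichotomy}). In contrast with the case of filters, this is false without definability (see Theorem \ref{counter}). In this generality we obtain the dichotomy but no explicit criterion for deciding between its two sides (see Question \ref{question}).

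We now fix our terminology. We identify $\cP(\omega)$ with $2^\omega$, write $\cc=|2^\omega|$, and write $A\subseteq^*B$ if $A\setminus B$ is finite.

\begin{definition}
A \emph{family} is a non-empty set $\cH\subseteq[\omega]^\omega$ such that $A\in\cH$ and $A\subseteq^*B$ imply $B\in\cH$. It is a \emph{filter} if it is closed under finite intersections, and a \emph{coideal} if $A\cup B\in\cH$ implies $A\in\cH$ or $B\in\cH$. A filter is a \emph{P-filter} if it contains a pseudointersection of each of its countable subsets.

The forcing $\V(\cH)$ consists of the partial functions $p$ from $\omega$ to $2$ such that $A_p:=\omega\setminus\dom(p)\in\cH$, with $q\leq p$ if $q\supseteq p$. The generic real is $x_G=\bigcup G$.
\end{definition}

For $A\in\cH$ let $\cH\res A=\cH\cap\cP(A)$, regarded as a family on the countable set $A$. We call this a \emph{restriction} of $\cH$. The part of $\V(\cH)$ below $p$ is isomorphic to $\V(\cH\res A_p)$.

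\begin{definition}
Let $\cH$ be a family.
\begin{enumerate}
\item $\cH$ is \emph{diffuse} if there are sets $C_j\subseteq\omega$, $j<\omega$, with the following property: if $A\in\cH$, and for each $j$ either $N\subseteq^*C_j$ or $N\subseteq^*\omega\setminus C_j$, then $A\setminus N\in\cH$.
\item $\cH$ is \emph{meager on $Y\subseteq\omega$} if there are pairwise disjoint finite sets $S_k\subseteq Y$, $k<\omega$, such that every member of $\cH$ meets all but finitely many $S_k$. It is \emph{meager} if it is meager on its whole underlying set, and \emph{nowhere meager} if none of its restrictions is meager.
\item $\cH$ is \emph{locally $G_\delta$} if for every $A\in\cH$ there is $B\in\cH\res A$ such that $\cH\res B$ is $G_\delta$.
\end{enumerate}
\end{definition}

As in Talagrand's theorem on filters \cite{Ta}, meagerness in the sense of (2) agrees with topological meagerness. We only use the combinatorial form.

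\begin{example}
Let $C_j$ be the set of numbers whose $j$-th binary digit is $1$. A set $N$ as in (1) is, for each $j$, almost contained in one residue class modulo $2^j$, so it has density zero. Hence every family that is closed under removing sets of density zero is diffuse.
\end{example}

Being diffuse, meager, a coideal, analytic or coanalytic is inherited by restrictions. We say that a condition \emph{collapses} if it forces $2^\omega\cap V$ to be countable. Since $|\V(\cH)|\leq\cc$, the uniqueness of the collapsing algebra \cite[Lemma 26.7]{Je} gives the following.

\begin{fact}\label{levy}
If the collapsing conditions are dense below $p$, then below $p$ the forcing $\V(\cH)$ is equivalent to $\Coll(\omega,\cc)$.
\end{fact}

\section{Families with fusion}

We first put the familiar fusion argument in the form we need. For non-meager P-filters its conclusion is well known, see \cite[Ch.\ VI, \S4]{Sh}.

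\begin{definition}
A family $\cH$ has the \emph{fusion property} if for every sequence $A_0\supseteq A_1\supseteq\cdots$ in $\cH$ there is $B\in\cH\res A_0$ such that $B\setminus n\subseteq A_n$ for infinitely many $n$.
\end{definition}

\begin{lemma}\label{hasfusion}
$G_\delta$ families and non-meager P-filters have the fusion property.
\end{lemma}

\begin{proof}
Fix $A_0\supseteq A_1\supseteq\cdots$ in $\cH$ and put $n_0=0$.

Suppose that $\cP(\omega)\setminus\cH=\bigcup_iK_i$ with $K_i$ compact. The downward closure of $K_i$ is compact and disjoint from $\cH$, so we may assume that $K_i$ is closed under subsets. Since $A_{n_i}\setminus n_i\notin K_i$, there is $n_{i+1}>n_i$ with $A_{n_i}\cap[n_i,n_{i+1})\notin K_i$. The union $B$ of these finite sets lies in no $K_i$, and $B\setminus n_i\subseteq A_{n_i}$ for all $i$.

Suppose that $\cH$ is a non-meager P-filter. Take a pseudointersection $B'\in\cH$ of the $A_n$, and choose $n_{i+1}>n_i$ with $B'\setminus n_{i+1}\subseteq A_{n_i}$. Some $B''\in\cH$ misses infinitely many of the intervals $[n_i,n_{i+1})$. Then $B=A_0\cap B'\cap B''$ is as required.
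\end{proof}

\begin{lemma}\label{fusion}
If $\cH$ has the fusion property, then $\V(\cH)$ is proper and $\omega^\omega$-bounding.
\end{lemma}

\begin{proof}
Let $M\prec H_\theta$ be countable with $\cH,p\in M$, and let $E_i$, $i<\omega$, list the open dense subsets of $\V(\cH)$ in $M$. For both assertions it is enough to find $q\leq p$ such that each $E_i\cap M$ has a finite subset that is predense below $q$.

For $s\in2^n$ and a condition $r$, let $r^s=s\cup r\res[n,\infty)$. We choose conditions $p\geq p_0\geq p_1\geq\cdots$, each in $M$, such that
\[
p_n^s\in E_0\cap\dots\cap E_n\quad\text{for all }s\in2^n.
\]
To get $p_n$, treat the $s\in2^n$ one at a time. If $r$ is the current condition, extend $r^s$ to some $r'\in E_0\cap\dots\cap E_n$ and replace $r$ by $r\res n\cup r'\res[n,\infty)$.

Apply the fusion property to $\langle A_{p_n}:n<\omega\rangle$ to get $B$. Let $y\in2^\omega$ extend all $p_n$, and put $q=y\res(\omega\setminus B)$. Then $q\leq p$. If $n\geq i$ and $B\setminus n\subseteq A_{p_n}$, then $q^s\leq p_n^s$ for all $s\in2^n$. So $\{p_n^s:s\in2^n\}\subseteq E_i\cap M$ is predense below $q$.
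\end{proof}

\section{Collapsing the continuum}

We regard $(\cH,\subseteq^*)$ as a forcing and write $\dot\cF$ for its generic filter. Let $\dot{\mathbb Q}$ name the set of ground model conditions $p$ with $A_p\in\dot\cF$, ordered as before.

\begin{lemma}\label{factor}
The map $p\mapsto(A_p,\check p)$ is a dense embedding of $\V(\cH)$ into $\cH*\dot{\mathbb Q}$.
\end{lemma}

\begin{proof}
The map preserves the order. Any condition of the iteration has an extension $(B,\check r)$ with $B\subseteq A_r$. If $q\supseteq r$ and $A_q=B$, then the image of $q$ lies below $(B,\check r)$. If $(B,\check r)$ lies below the images of $p$ and $p'$, then $r\leq p,p'$.
\end{proof}

Thus a $\V(\cH)$-generic filter $G$ gives an $\cH$-generic filter $\cF$, generated by the sets $A_p$ for $p\in G$.

\subsection{Failure of diagonalization}

\begin{definition}
A family $\cH$ is \emph{diagonalizable} if the intersection of countably many open dense subsets of $(\cH,\subseteq^*)$ is always dense.
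\end{definition}

For coideals this property appears in Farah's work on semiselectivity \cite{Fa}. The order $\subseteq^*$ need not be separative on $\cH$, and the definition refers to $\subseteq^*$ itself, not to its separative quotient.

\begin{lemma}\label{pfilter}
If $\cH$ is diagonalizable, then it adds no new $\omega$-sequences of ground model sets, and it forces that $\dot\cF$ is a P-filter. In particular $\V(\cH)$ is equivalent to $\cH*\V(\dot\cF)$.
\end{lemma}

\begin{proof}
The first assertion is standard, and it implies that $\cF$ is a filter on $\omega$ in $V[\cF]$. A sequence $\langle A_n:n<\omega\rangle$ of members of $\cF$ lies in $V$, and the sets
\[
D_n=\{B\in\cH:B\subseteq^*A_n\text{ or }B\cap A_n\notin\cH\}
\]
are open dense. Any $B\in\cF\cap\bigcap_nD_n$ is a pseudointersection of the $A_n$. The last assertion follows from Lemma \ref{factor}.
\end{proof}

The next proof adapts the coding that Liu \cite{Liu} used for positive upper density. Here the sets that carry the code are selected by arbitrary maximal antichains.

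\begin{lemma}\label{first}
Let $D_n$, $n<\omega$, be open dense in $\cH$, and suppose that no subset of $A_p$ lies in $\bigcap_nD_n$. Then $p$ collapses. In particular, if $\cH$ is not diagonalizable, then some condition collapses.
\end{lemma}

\begin{proof}
For each infinite $C\subseteq\omega$ fix $\sigma_C\colon2^C\to2^\omega$ with the following property: for every $\varrho\in2^\omega$ and every partial function $u$ from $C$ to $2$ with $C\setminus\dom(u)$ infinite, there is $y\supseteq u$ with $\sigma_C(y)=\varrho$. There are $\cc$ pairs $(u,\varrho)$ and each $u$ has $\cc$ total extensions, so $\sigma_C$ can be built by a recursion of length $\cc$.

Fix maximal antichains $W_n\subseteq D_n$. In $V[G]$ let $C_n$ be the complement of the unique member of $W_n\cap\cF$. Then $x_G\res C_n\in V$. If $C_n$ is infinite, put $z_n=\sigma_{C_n}(x_G\res C_n)$.

Let $q\leq p$ and $\varrho\in2^\omega$. Choose $n$ with $A_q\notin D_n$, and $B\in W_n$ with $A_q\cap B\in\cH$. Put $C=\omega\setminus B$. As $D_n$ is open, $A_q\cap C$ is infinite. Hence there is $r\supseteq q$ with $A_r=A_q\cap B$ and $\sigma_C(r\res C)=\varrho$. This condition forces $\dot z_n=\varrho$. So $p$ forces that every ground model real occurs among the $z_n$.
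\end{proof}

\subsection{Meager generic filters}

The second coding is the folklore one for the full support product of countably many Cohen forcings. Liu \cite{Liu} used a version of it for lower density $\geq\varepsilon$.

\begin{lemma}\label{second}
Let $\cF$ be a filter, and let $S_{j,k}$, $j,k<\omega$, be pairwise disjoint finite sets such that
\begin{enumerate}
\item for every $j$, each $A\in\cF$ meets $S_{j,k}$ for all but finitely many $k$;
\item for every $f\in\omega^\omega$, the complement of $\bigcup_j\bigcup_{k\leq f(j)}S_{j,k}$ is in $\cF$.
\end{enumerate}
Then every condition of $\V(\cF)$ collapses.
\end{lemma}

\begin{proof}
In the extension let $c_j(k)=\sum_{i\in S_{j,k}}x_G(i)\bmod2$. For each $m<\omega$ define $z_m\in2^\omega$ as follows. Start with $k_0=m$. Given $k_j$, put $z_m(j)=c_j(k_j)$, and let $k_{j+1}$ be the least $i$ with $c_j(k_j+1+i)=1$, or $0$ if there is none.

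Fix $p$ and $\varrho\in2^\omega$. By (1) there are $m_j$ such that $A_p$ meets $S_{j,k}$ for all $k\geq m_j$. Extend $p$ to all points of the sets $S_{j,k}$ with $m_j\leq k\leq m_j+m_{j+1}+1$, in such a way that for each $j$ the successive parities are
\[
\varrho(j),\underbrace{0,\dots,0}_{m_{j+1}},1.
\]
By (2) the result is a condition, and it forces $\dot z_{m_0}=\varrho$.
\end{proof}

\begin{proposition}\label{meagercollapse}
Let $\cH$ be diffuse and diagonalizable, and let $\cF$ be $\cH$-generic. If $\cF$ is meager in $V[\cF]$, then in $V[\cF]$ every condition of $\V(\cF)$ collapses.
\end{proposition}

\begin{proof}
Work in $V[\cF]$, which has the same reals as $V$. We first note that if $\cF$ is meager on $Y\cup Y'$, then it is meager on $Y$ or on $Y'$. Indeed, let $\langle S_k:k<\omega\rangle$ be a witness for $Y\cup Y'$. If $\langle S_k\cap Y:k<\omega\rangle$ is not a witness for $Y$, then some $A\in\cF$ misses $S_k\cap Y$ for all $k$ in an infinite set $K$. For each $B\in\cF$ the set $A\cap B$ meets almost all $S_k$. So $\langle S_k\cap Y':k\in K\rangle$ is a witness for $Y'$.

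Let $\langle C_j:j<\omega\rangle$ show that $\cH$ is diffuse. By the previous paragraph there are $Y_0\supseteq Y_1\supseteq\cdots$ such that $\cF$ is meager on $Y_j$, and $Y_j$ is contained in $C_j$ or disjoint from it. Let $\langle S_{j,k}:k<\omega\rangle$ be a witness for $Y_j$. A subsequence of a witness is a witness, and a finite set meets only finitely many terms of a witness. So after thinning out we may assume that all $S_{j,k}$ are pairwise disjoint.

Condition (1) of Lemma \ref{second} holds. For $f\in\omega^\omega$, the set $N=\bigcup_j\bigcup_{k\leq f(j)}S_{j,k}$ lies in $V$ and is almost contained in every $Y_j$. By diffuseness the members of $\cH$ disjoint from $N$ are dense. Hence $\omega\setminus N\in\cF$, which is condition (2).
\end{proof}

\section{Diffuse families and coideals}

\begin{theorem}\label{main}
Let $\cH$ be a coanalytic family which is diffuse or a coideal, and let $p\in\V(\cH)$.
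\begin{enumerate}
\item If $\cH\res A_p$ is $G_\delta$, then below $p$ the forcing $\V(\cH)$ is proper and $\omega^\omega$-bounding.
\item If no restriction of $\cH\res A_p$ is $G_\delta$, then below $p$ the forcing $\V(\cH)$ is equivalent to $\Coll(\omega,\cc)$.
\end{enumerate}
In particular, $\V(\cH)$ is proper if and only if $\cH$ is locally $G_\delta$.
\end{theorem}

We begin with the part that does not depend on definability.

\begin{theorem}\label{general}
Let $\cH$ be diffuse or a coideal. The following are equivalent.
\begin{enumerate}
\item No condition of $\V(\cH)$ collapses.
\item $\cH$ is diagonalizable and nowhere meager.
\item $\cH$ is diagonalizable and forces that $\dot\cF$ is a non-meager P-filter.
\item $\V(\cH)$ preserves $\omega_1$.
\item $\V(\cH)$ is $\omega^\omega$-bounding.
\item No condition forces that there is a Cohen real over $V$.
\item No condition forces that there is a dominating real over $V$.
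\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{first}, $\cH$ is diagonalizable. Suppose that $\langle S_k:k<\omega\rangle$ witnesses that $\cH\res A$ is meager. Then neither $A\cap\bigcup_kS_{2k}$ nor $A\setminus\bigcup_kS_{2k}$ is in $\cH$. So $\cH$ is not a coideal, and hence it is diffuse. Moreover $A$ forces that $\dot\cF$ is meager, because $A,B\in\cF$ implies $A\cap B\in\cH\res A$. By Lemma \ref{pfilter} and Proposition \ref{meagercollapse}, any $p$ with $A_p=A$ collapses. This contradiction proves (2).

Assume (2). By Lemma \ref{pfilter}, $\cF$ is a P-filter, and every sequence $\langle S_k:k<\omega\rangle\in V[\cF]$ of pairwise disjoint finite sets lies in $V$. Since $\cH$ is nowhere meager, the members of $\cH$ that miss infinitely many $S_k$ are dense. One of them lies in $\cF$, which gives (3).

Assume (3). By Lemmas \ref{pfilter}, \ref{hasfusion} and \ref{fusion}, $\V(\cH)$ is equivalent to a forcing that adds no $\omega$-sequences followed by a proper $\omega^\omega$-bounding forcing. This gives (4) and (5). Clearly (5) implies (6) and (7), and each of (4), (6), (7) implies (1).
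\end{proof}

Next we need a separation lemma in the style of Kechris, Louveau and Woodin \cite{KLW}. For P-points and analytic ideals it is due to Zapletal \cite{Za}. Our use of it follows \cite{HV}.

\begin{lemma}\label{separation}
Let $\cF$ be a non-meager P-filter and let $\mathcal S\subseteq\cP(\omega)$ be an analytic set disjoint from $\cF$. Then $\mathcal S$ is contained in an $F_\sigma$ set disjoint from $\cF$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is contained in an $F_\sigma$ set disjoint from $\cF$. The small sets form a $\sigma$-ideal. Suppose that $\mathcal S$ is not small, and let $g\colon\omega^\omega\to\mathcal S$ be a continuous surjection. Write $O_t$ for the basic open set given by $t\in\omega^{<\omega}$, and consider the non-empty tree
\[
T=\{t\in\omega^{<\omega}:g[O_t]\text{ is not small}\}.
\]
The image of $\omega^\omega\setminus[T]$ is small. So for $t\in T$ the set $g[O_t\cap[T]]$ is not small, and its closure contains some $X_t\in\cF$. By continuity, for every $n$ there is a proper extension $e(t,n)\in T$ of $t$ such that
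\[
g(z)\cap n=X_t\cap n\quad\text{for all }z\in O_{e(t,n)}.
\]

Define finite sets $T_0=\{\emptyset\}$ and $T_n=T_{n-1}\cup\{e(t,n):t\in T_{n-1}\}$, and let $A_n=\bigcap_{t\in T_n}X_t\in\cF$. By Lemma \ref{hasfusion} there are $B\in\cF$ and $n_0<n_1<\cdots$ with $B\setminus n_i\subseteq A_{n_i}$. Put $t_0=\emptyset$ and $t_{i+1}=e(t_i,n_{i+1})$. By induction $t_i\in T_{n_i}$. For $z=\bigcup_it_i$ we get
\[
g(z)\cap[n_i,n_{i+1})=X_{t_i}\cap[n_i,n_{i+1})\supseteq B\cap[n_i,n_{i+1})
\]
for all $i$. Hence $g(z)\in\cF\cap\mathcal S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemmas \ref{hasfusion} and \ref{fusion}.

For (2), suppose that the forcing below $p$ is not equivalent to $\Coll(\omega,\cc)$. By Fact \ref{levy} there is $q\leq p$ with no collapsing extension. Replacing $\cH$ by $\cH\res A_q$, we may assume that no condition collapses, and we have to find a $G_\delta$ restriction of $\cH$.

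Let $\cF$ be $\cH$-generic. By Theorem \ref{general}, $V[\cF]$ has the same reals as $V$, and $\cF$ is a non-meager P-filter there. The set $\cP(\omega)\setminus\cH$ is analytic in $V[\cF]$ and disjoint from $\cF$. Lemma \ref{separation} gives an $F_\sigma$ set $K\supseteq\cP(\omega)\setminus\cH$ disjoint from $\cF$. Since $K$ is coded by a real, it lies in $V$. So some $A\in\cH$ forces $\dot\cF\cap K=\emptyset$. Every $B\in\cH\res A$ forces $B\in\dot\cF$, and therefore $B\notin K$. Thus
\[
\cH\res A=\cP(A)\setminus K,
\]
which is $G_\delta$.

Finally, if $\cH$ is locally $G_\delta$, then (1) applies to a dense set of conditions and $\V(\cH)$ is proper. Otherwise (2) applies to some condition.
\end{proof}

\begin{corollary}
Let $\mathcal I$ be a proper analytic ideal on $\omega$ containing the finite sets. Then $\V(\cP(\omega)\setminus\mathcal I)$ is proper if and only if every $A\notin\mathcal I$ has a subset $B\notin\mathcal I$ such that $\mathcal I\cap\cP(B)$ is $F_\sigma$. \qed
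\end{corollary}

\subsection{Upper and lower densities}

The results of this subsection need no definability assumption.

\begin{corollary}\label{rough}
If $\cH$ is a meager diffuse family or a diffuse coideal, then $\V(\cH)$ is equivalent to $\Coll(\omega,\cc)$.
\end{corollary}

\begin{proof}
In the first case, Theorem \ref{general} applied to the restrictions of $\cH$ shows that the collapsing conditions are dense. In the second case let the sets $C_j$ witness diffuseness, and put
\[
D_j=\{A\in\cH:A\subseteq^*C_j\text{ or }A\subseteq^*\omega\setminus C_j\}.
\]
These sets are open dense, since $\cH$ is a coideal. If $A\in\bigcap_jD_j$, then $A\setminus A\in\cH$, which is absurd. So Lemma \ref{first} applies to every condition. In both cases we conclude by Fact \ref{levy}.
\end{proof}

\begin{corollary}\label{densities}
Let $\mu^+\colon\cP(\omega)\to[0,1]$ be monotone and subadditive, with value $0$ on finite sets and value $1$ on $\omega$. Assume that for each $\delta>0$ there is a finite partition of $\omega$ into sets of value less than $\delta$. Put $\mu^-(A)=1-\mu^+(\omega\setminus A)$, and let $\varepsilon\in(0,1]$.
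\begin{enumerate}
\item $\V(\{A:\mu^+(A)>0\})$ is equivalent to $\Coll(\omega,\cc)$.
\item Suppose there are pairwise disjoint finite sets $S_k$ such that $\mu^+(A)=1$ whenever $A$ contains infinitely many of them. Then $\V(\{A:\mu^-(A)>0\})$ and $\V(\{A:\mu^-(A)\geq\varepsilon\})$ are equivalent to $\Coll(\omega,\cc)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a partition for each $\delta=1/n$, and let $\langle C_j:j<\omega\rangle$ list all their pieces. A set $N$ that is almost contained in $C_j$ or in its complement for each $j$ is almost contained in one piece of every chosen partition. So $\mu^+(N)=0$, and removing $N$ from a set changes neither $\mu^+$ nor $\mu^-$. Hence all three families are diffuse. The family in (1) is a coideal. The families in (2) are meager, since $\mu^-(A)=0$ if $A$ misses infinitely many $S_k$. Now apply Corollary \ref{rough}.
\end{proof}

Upper asymptotic, logarithmic and Banach density satisfy all these assumptions: use residue classes, and the intervals $S_k=[a_k,a_{k+1})$ with $a_0=1$ and $a_{k+1}=2^{a_k}$. For each of them the family $\{A:\mu^+(A)\geq\varepsilon\}$ is $G_\delta$. We obtain the following table, in which the first row was known.

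\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
density & upper $\geq\varepsilon$ & upper $>0$ & lower $\geq\varepsilon$ & lower $>0$\\ \hline
asymptotic & proper \cite{LMS} & collapse \cite{Liu} & collapse \cite{Liu} & collapse \cite{LMS}\\ \hline
logarithmic & proper & collapse & collapse & collapse\\ \hline
Banach & proper & collapse & collapse & collapse\\ \hline
\end{tabular}
\medskip
\end{center}

\section{Arbitrary families}

Theorem \ref{main} does not extend to all Borel families. The filter of cofinite sets has no $G_\delta$ restriction, and its Silver forcing is Cohen forcing. The alternative between properness and collapse does extend.

\begin{theorem}\label{dichotomy}
Let $\cH$ be any family, and suppose that no condition of $\V(\cH)$ collapses. Then $\V(\cH)$ preserves $\omega_1$. If $\cH$ is analytic or coanalytic, then $\V(\cH)$ is proper.
\end{theorem}

We use two published results.

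\begin{fact}[Repick\'y \cite{Re88}]\label{repicky}
For every filter $\cF$, the forcing $\V(\cF)$ is equivalent either to $\Coll(\omega,\cc)$ or to an iteration of a $\sigma$-closed and a c.c.c.\ forcing.
\end{fact}

\begin{fact}[Mathias \cite{Ma}]\label{mathias}
If $m\subseteq\omega$ is Mathias generic over a transitive model $N$ of a sufficiently large fragment of ZFC, then so is every infinite subset of $m$.
\end{fact}

The main step is the following lemma.

\begin{lemma}\label{proper}
If $\cH$ is diagonalizable and either analytic or coanalytic, then $(\cH,\subseteq^*)$ is proper.
\end{lemma}

\begin{proof}
Fix a $\Sigma^1_1$ or $\Pi^1_1$ formula $\varphi$, with a real parameter, that defines $\cH$. For a sequence $\bar A=\langle A_n:n<\omega\rangle$ of subsets of $\omega$ and an infinite set $m=\{m_0<m_1<\cdots\}$, let
\[
\Delta(\bar A,m)=\bigcap_n\bigl(A_n\cup[0,m_n)\bigr).
\]
This set is almost contained in every $A_n$. Conversely, if $B\setminus f(n)\subseteq A_n$ for all $n$, and $m_n\geq f(n)$ for almost all $n$, then $B\subseteq^*\Delta(\bar A,m)$.

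For a filter $\cF$, let $\mathbb R_\cF$ be the two-step iteration that first adds an enumeration $\bar A$ of $\cF$ by $\Coll(\omega,\cF)$ and then adds a Mathias real $m$. Let $\Psi(\cF)$ be the statement that $\mathbb R_\cF$ forces $\varphi(\Delta(\bar A,m))$.

\begin{claim}
It is provable in ZFC that $\Psi(\cF)$ holds for every P-filter $\cF$ all of whose members satisfy $\varphi$.
\end{claim}

Suppose that $(r_0,\dot r_1)\in\mathbb R_\cF$ forces $\neg\varphi(\Delta(\bar A,m))$. Let $N$ be the transitive collapse of a countable elementary submodel of a large $H_\theta$ that contains $\cF$, this condition and the parameter of $\varphi$. We keep the name $(r_0,\dot r_1)$ for the collapsed condition. Choose a generic enumeration $\bar A$ over $N$ that extends $r_0$. It lists a countable subset of $\cF$, so there are $B\in\cF$ and $f\in\omega^\omega$ with $B\setminus f(n)\subseteq A_n$ for all $n$.

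In $N[\bar A]$ the name $\dot r_1$ evaluates to a Mathias condition $(s,X)$. Take a Mathias real $m$ over $N[\bar A]$ with $s\subseteq m\subseteq s\cup X$. By Fact \ref{mathias} we may thin out $m\setminus s$ and assume that $m_n\geq f(n)$ for all $n\geq|s|$. Then $B\subseteq^*\Delta(\bar A,m)$. So $\Delta(\bar A,m)$ belongs to $\cF$ and satisfies $\varphi$. But it satisfies $\neg\varphi$ in $N[\bar A][m]$. This contradicts Mostowski absoluteness and proves the claim.

By Lemma \ref{pfilter} the claim applies to the generic filter in any extension by $\cH$. Thus $\cH$ forces $\Psi(\dot\cF)$.

Now let $M\prec H_\theta$ be countable and contain $\cH$ and the parameter of $\varphi$, and let $A\in\cH\cap M$. Let $\bar M$ be the transitive collapse of $M$, and let $g\subseteq\cH\cap M$ be generic over $\bar M$ with $A\in g$. By elementarity $\bar M[g]\models\Psi(g)$. Choose $(\bar A,m)$ generic over $\bar M[g]$ for its version of $\mathbb R_g$, and put $B=\Delta(\bar A,m)$. Then $\varphi(B)$ holds in $\bar M[g][\bar A][m]$, hence in $V$. So $B\in\cH$, and $B$ is almost contained in every member of $g$. It is therefore an $(M,\cH)$-generic condition below $A$.
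\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Lemma \ref{first}, $\cH$ is diagonalizable. By Lemma \ref{pfilter}, $\V(\cH)$ is equivalent to $\cH*\V(\dot\cF)$, and the first factor adds no $\omega$-sequences. No $A\in\cH$ forces $\V(\dot\cF)$ to be equivalent to the collapse, since otherwise any $p$ with $A_p=A$ would collapse. So by Fact \ref{repicky} the second factor is forced to be proper, and $\omega_1$ is preserved. If $\cH$ is analytic or coanalytic, then the first factor is proper too, by Lemma \ref{proper}.
\end{proof}

\subsection{Definability is necessary}

\begin{theorem}\label{counter}
There is a coideal $\cH$ such that $\V(\cH)$ preserves $\omega_1$ and is $\omega^\omega$-bounding, but destroys a stationary subset of $\omega_1$.
\end{theorem}

\begin{proof}
Fix a stationary and costationary set $S\subseteq\omega_1$. We use a variant of the club shooting forcing of \cite{BHK}. Let $T$ consist of all functions $t\colon\alpha+1\to S\times\cc$, for $\alpha<\omega_1$, whose first coordinate is strictly increasing and continuous. Order $T$ by extension. It adds a club contained in $S$.

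Countable intersections of open dense subsets of $T$ are dense. To see this, take a countable $M\prec H_\theta$ that contains the given sets and a given condition and satisfies $\delta=M\cap\omega_1\in S$. The union of an $M$-generic chain through that condition, with $(\delta,0)$ appended, lies in all the sets.

Let $\langle X_\xi:\xi<\cc\rangle$ list $\cP(\omega)$. We assign infinite sets $B_t$ to the $t\in T$ by recursion on length. Let $u$ be a sequence that has an extension by one term in $T$. Then it has exactly $\cc$ such extensions, which we list as $u_\xi$, $\xi<\cc$. Take an infinite pseudointersection of the countable $\subseteq^*$-chain $\{B_t:t\in T,\ t\subseteq u\}$. Inside it choose pairwise almost disjoint infinite sets $B_{u_\xi}$, and shrink them so that $B_{u_\xi}$ is contained in $X_\xi$ or disjoint from it. Put
\[
\cH=\{A\subseteq\omega:(\exists t\in T)\ B_t\subseteq^*A\}.
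\]
If $B_t\subseteq^*X_\xi\cup Y$, then $B_{t_\xi}$ is almost contained in $X_\xi$ or in $Y$. So $\cH$ is a coideal, and in particular it is nowhere meager.

Longer sequences get $\subseteq^*$-smaller sets, and incomparable sequences get almost disjoint sets. So $t\mapsto B_t$ is a dense embedding of $T$ into $\cH$, and preimages of open dense sets are open dense. It follows that $\cH$ is diagonalizable. By Theorem \ref{general}, $\V(\cH)$ preserves $\omega_1$ and is $\omega^\omega$-bounding. By Lemma \ref{factor} it adds a club disjoint from $\omega_1\setminus S$.
\end{proof}

\subsection{Analytic filters}

For analytic filters the two codings decide the dichotomy outside one class.

\begin{proposition}
If an analytic filter $\cF$ is not an $F_\sigma$ P-filter, then $\V(\cF)$ is equivalent to $\Coll(\omega,\cc)$.
\end{proposition}

\begin{proof}
If the sets $A_n\in\cF$ have no pseudointersection in $\cF$, apply Lemma \ref{first} with $D_n=\{B\in\cF:B\subseteq^*A_n\}$. If $\cF$ is an analytic P-filter that is not $F_\sigma$, then by a theorem of Solecki \cite{So} there is a finite-to-one map $h\colon\omega\to\omega\times\omega$ such that $\omega\setminus h^{-1}[X]\in\cF$ if and only if all vertical sections of $X$ are finite. Apply Lemma \ref{second} with $S_{j,k}=h^{-1}[\{(j,k)\}]$. In both cases we conclude by Fact \ref{levy}.
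\end{proof}

Among $F_\sigma$ P-filters both alternatives occur. The cofinite filter gives a proper forcing, and the dual of the summable ideal does not.

\begin{example}
We represent the summable ideal as the ideal of all $X\subseteq2^{<\omega}$ with $\sum_{t\in X}2^{-|t|}<\infty$, and let $\cF$ be its dual filter. For $s\in2^{<\omega}$ let $b_s\in2^\omega$ be the branch obtained by starting at $s$ and always passing from $t$ to $t^\frown x_G(t)$. In $V$ fix $\sigma\colon2^\omega\to2^\omega$ that maps every perfect set onto $2^\omega$.

Given $p$, the Borel--Cantelli lemma shows that almost every branch meets $\dom(p)$ in a finite set. So for some $s$ there is a perfect set of branches through $s$ that avoid $\dom(p)$ from $s$ on. The set of nodes on a branch is in the ideal, so an extension of $p$ can make $b_s$ equal to any one of these branches. By density, every ground model real has the form $\sigma(b_s)$ for some $s$ with $b_s\in V$. Thus every condition collapses.
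\end{example}

We do not know whether Cohen forcing is the only proper example.

\begin{question}\label{question}
Let $\cF$ be an $F_\sigma$ P-filter such that $\V(\cF)$ is proper. Is there a set $A$ with $\cF=\{B:A\subseteq^*B\}$?
\end{question}

\end{document}
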